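# The connected monodromy fields of Fermat Jacobians in closed form

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gallese, Goodson and Lombardo gave an algorithm for the connected monodromy field of the Jacobian of $y^2=x^m+1$. We determine this field in closed form for every $m$, together with its Galois group. Its degree over $\mathbb Q(\zeta_m)$ is $2^{r(r-1)/2}$, where $r$ is the number of primes ramified in $\mathbb Q(\zeta_m)$. We also determine the connected monodromy fields of all twists $y^2=x^m+c$ and of all Fermat curves. The main step is an exact determination of the group of algebraic Gamma monomials of level $m$ modulo $\mathbb Q(\zeta_m)^\times$.

## 1. Introduction

The *connected monodromy field* $\mathbb Q(\varepsilon_J)$ of an abelian variety $J/\mathbb Q$ is the smallest number field over which the $\ell$-adic monodromy groups of $J$ are connected. Its Galois group is the component group of the Sato–Tate group of $J$.

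Throughout, $m=2^km'\ge3$ with $m'$ odd, $K=K_m=\mathbb Q(\zeta_m)$, and $r$ is the number of primes ramified in $K$. Let $J_m$ be the Jacobian of $y^2=x^m+1$.

### Previous results

The main theorem of [GGL1] says that, for odd $m$, the field $\mathbb Q(\varepsilon_{J_m})$ is generated over $K$ by Gamma monomials attached to a set of equations for the Mumford–Tate group. There is a variant for even $m$. The equations have to be computed for each $m$.

The same paper proves that $\operatorname{Gal}(\mathbb Q(\varepsilon_{J_m})/K)$ is an elementary abelian $2$-group, and that it is trivial for odd prime powers. For odd $m\le105$ the authors find by computer that its rank is $0$, $1$ or $3$, according as $m$ has $1$, $2$ or $3$ prime factors. They suggest that the rank is unbounded [GGL1, §6.4].

The sequels [GGL2] and [GL] give algorithms for the Sato–Tate group of $J_m$ and for the connected monodromy field of any CM Jacobian. To my knowledge, no general formula for the field or its degree was known.

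For Fermat surfaces, the field of definition of the Picard group is treated in [GS, §5]. For the Fermat curve, Elber [El] shows that, after adjoining $i$ and $\zeta_{2m}$, the connected monodromy field is multiquadratic over $\mathbb Q(i,\zeta_{2m},p^{p/m}:p\mid m)$, with a rank bound exponential in $r$. I quote this last result from memory and do not use it.

Algebraic Gamma monomials were studied by Das [Da] and Anderson [An]. Anderson found an explicit basis of the Galois-invariant square classes of $\mathbb Q^{\rm ab}$. Yin and Zhang studied the resulting quadratic extensions of cyclotomic fields; see the summary in [BHY, §1].

### New results

For an odd prime $p$ put $p^*=(-1)^{(p-1)/2}p$, and let $\delta_p\in\{0,1\}$ be the parity of $(p-1)/2$. Put $2^*=-1$.

For distinct odd primes $p,q$, let $N_{pq}$ be the set of integers $0<n<pq$ such that

* the least non-negative residues of $n$ modulo $p$ and $q$ are less than $p/2$ and $q/2$ respectively, and
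* either $\gcd(n,pq)=1$ or $n>pq/2$.

Define
$$u_{pq}=p^{\delta_q/2}q^{\delta_p/2}\prod_{n\in N_{pq}}2i\sin\frac{\pi n}{pq},\qquad u_{2q}=u_{q2}=\sqrt{q^*},$$
$$v_q=q^{1/4}\prod_{0<y<q/2}2\sin\pi\Big(\frac14+\frac yq\Big)\prod_{\substack{0<y<q/2\\ y\text{ odd}}}2\sin\frac{2\pi y}q .$$

**Theorem A.** *For every $m\ge3$,*
$$\mathbb Q(\varepsilon_{J_m})=L_m:=K\big(\sqrt{u_{pq}}: p<q\text{ primes ramified in }K\big),\qquad [L_m:K]=2^{\binom r2}.$$
*For $c\in\mathbb Q^\times$, the connected monodromy field of the Jacobian of $y^2=x^m+c$ is $L_m$ if $m$ is odd or $m=4$. It is $L_m(c^{1/2},c^{2/m})$ otherwise.*

So the ranks $0,1,3$ continue as $6,10,15,\dots$. For odd $m$ the endomorphism field of $J_m$ is $K$ [GGL1, §3.5]. The degree of $\mathbb Q(\varepsilon_{J_m})$ over the endomorphism field is therefore unbounded.

**Theorem B.** *If $8\nmid m$, the component group $\operatorname{Gal}(L_m/\mathbb Q)$ has generators $\tau_p$, for $p$ ramified in $K$, and the following defining relations.*

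* *The commutators $z_{pq}=[\tau_p,\tau_q]$ are central, and $z_{pq}^2=1$.*
* *If $4\mid m$, then $\tau_2^2=1$.*
* *If $p$ is odd and $p^n\,\|\,m$, then $\tau_p^{\varphi(p^n)}=\prod z_{pq}$, the product being over the ramified $q$ with $\big(\frac{q^*}p\big)=-1$.*

*If $8\mid m$, the group is $\operatorname{Gal}(L_{4m'}/\mathbb Q)\times\mathbb Z/2^{k-2}$. If $m$ is odd, $L_m$ is the compositum of all extensions of $K$ of degree at most $2$ that are Galois over $\mathbb Q$ and unramified outside $m$.*

Let $\mathcal B_m$ consist of the $\sqrt{u_{pq}}$ for odd primes $p<q$ dividing $m$ and, when $4\mid m$, the $\sqrt{v_q}$ for odd primes $q\mid m$. It has $\binom r2$ members.

**Theorem C.** *The connected monodromy field of the Jacobian of $x^m+y^m=1$ is*
$$F_m=\mathbb Q\big(\zeta_{2m},\ p^{p/m}\ (p\mid m\text{ prime}),\ \mathcal B_m\big).$$
*Its degree over $K$ is $2^{\binom r2}\prod_{p\mid m}\frac mp$ for odd $m$, and $2^{\binom{r-1}2}\prod_{p\mid m}\frac mp$ for even $m$.*

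These theorems rest on a result about Gamma values. Put $w=\operatorname{lcm}(2,m)$, and write $G_F$ for the absolute Galois group of a field $F$. Consider four subgroups of $\mathbb C^\times/K^\times$.

* $\mathcal K_m$ consists of the classes of algebraic $\xi$ with $\sigma\xi/\xi\in K$ for all $\sigma\in G_{\mathbb Q}$.
* $\mathcal R_m$ consists of the classes of $w$-th roots of non-zero rational numbers.
* $\mathcal S_m\subset\mathcal R_m$ is generated by $\zeta_{2m}$ and the $p^{p/m}$ for $p\mid m$.
* $\mathcal J_m$ consists of Deligne's algebraic Gamma monomials of level $m$, defined in §2.

**Theorem D.** *The group $\mathcal K_m/\mathcal R_m$ is an $\mathbb F_2$-vector space with basis $\mathcal B_m$. The group $\mathcal J_m$ is generated by $\mathcal S_m$ and $\mathcal B_m$, and $\mathcal J_m\cap\mathcal R_m=\mathcal S_m$.*

Deligne [De, §7] proved that $\mathcal J_m\subset\mathcal K_m$. Theorem D gives the converse $\mathcal K_m=\mathcal J_m\mathcal R_m$ at every finite level.

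**Sources of the methods.** Lemma 2.1(a),(b) is due to Kubert [Ku] and Koblitz–Ogus [KO]. Proposition 3.1 is Deligne's period argument, also used in [GL]. The monomials in §4 are variants of those of Das and Anderson. Lemma 4.2 is a variant of Anderson's commutator formula and of the relations of Yin and Zhang, with a short direct proof. The count in §5.1 is in the spirit of Fröhlich's theory of central extensions [Fr]. Proofs of all of these are included.

## 2. Distribution relations

Write $e(a)=e^{2\pi ia}$, and write $x\sim y$ if $x/y\in K^\times$. Identify $G=(\mathbb Z/m)^\times$ with $\operatorname{Gal}(K/\mathbb Q)$ by $t\mapsto\sigma_t$.

Let $A_m=\frac1m\mathbb Z/\mathbb Z$, and let $\langle a\rangle\in(0,1]$ represent $a$. Put $\beta(a)=\langle a\rangle-\frac12$ for $a\ne0$, and $\beta(0)=0$. For $f=\sum f_a[a]\in\mathbb Z[A_m]$ put
$$\deg f=\sum_{a\neq0}f_a,\qquad \Sigma f=\sum f_aa\in A_m,\qquad \sigma_tf=\sum f_a[ta],\qquad \bar f=\sigma_{-1}f .$$
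Functions on $A_m$ are extended linearly. Define
$$\mathcal H_m=\{f:\beta(\sigma_tf)=0\text{ for all }t\in G\},\qquad \mathcal H_m^0=\{f\in\mathcal H_m:\deg f\text{ even}\}.$$
For $f\in\mathcal H_m$ we have $\Sigma f=\frac12\deg f$ in $\mathbb Q/\mathbb Z$. So $\mathcal H_m^0$ is cut out in $\mathcal H_m$ by $\Sigma f=0$, and $\mathcal H_m^0=\mathcal H_m$ for odd $m$.

For a prime $p\mid m$ and $a\in A_m$ let
$$D_p(a)=\sum_{j=0}^{p-1}\Big[a+\frac jp\Big]-[pa].$$
This element has degree $p-1$. Let $\mathcal D_m$ be the span of all the $D_p(a)$.

When $4\mid m$, call $a$ *top* if $a\notin A_{m/2}$, and put $M=\mathbb Z[A_m]/(\mathcal D_m+\mathbb Z[A_{m/2}])$. Thus $M$ is generated by the top symbols. Its relations are $[a]+[a+\frac12]$ and $D_p(a)$, for $a$ top and $p$ odd.

**Lemma 2.1.**

(a) *The group $\mathbb Z[A_m]/\mathcal D_m$ is free of rank $\varphi(m)$.*

(b) *We have $f\in\mathcal H_m$ if and only if $f-\bar f\in\mathcal D_m$.*

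(c) *If $4\mid m$, then $M$ is free of rank $\varphi(m)/2$.*

(d) *If $8\mid m$, then $M/(1+\sigma_{-1})M$ is torsion-free.*

*Proof.* In the $p$-primary part of $A_m$, delete one non-zero element from each coset of $A_p$. Call the remaining set $E_p$. The set $E$ of those $a$ with all primary components $a_p\in E_p$ has $\varphi(m)$ elements.

If $a_p\notin E_p$, then $D_p(a)$ expresses $[a]$ through $[pa]$ and the $[a+j/p]$ with $0<j<p$. The element $pa$ has smaller order than $a$. The others have order dividing that of $a$ and have fewer deleted components. By induction, $[a]$ is congruent modulo $\mathcal D_m$ to a combination of elements of $E$ whose orders divide that of $a$.

Define $\lambda:\mathbb Z[A_m]\to\mathbb C\oplus(\mathbb C^G/\text{constants})$ by
$$\lambda[0]=(1,0),\qquad \lambda[a]=\big(0,\ t\mapsto\log(1-e(ta))\big)\quad(a\ne0).$$
The series $\log(1-e(a))=-\sum e(na)/n$ shows that $\lambda$ kills $\mathcal D_m$. If $\chi\neq1$ is a character of $G$ of conductor $d$, then $\sum_t\bar\chi(t)\log(1-e(t/d))$ is a non-zero multiple of $L(1,\chi)\ne0$. The $\mathbb C$-span of the image of $\lambda$ is $G$-stable, so it is the whole target, which has dimension $\varphi(m)$. Hence $E$ is a basis of $\mathbb Z[A_m]/\mathcal D_m$, and $\ker\lambda=\mathcal D_m$. This proves (a).

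Part (b) follows because $\lambda(f-\bar f)=(0,\ t\mapsto2\pi i\beta(\sigma_tf))$, and a constant odd function is zero. For (c), the image of $\mathbb Z[A_{m/2}]$ is spanned by $E\cap A_{m/2}$, which is half of $E$.

For (d), put $M_\pm=M/(1\pm\sigma_{-1})M$. In $M_\pm$, a top symbol changes at most by a sign under $a\mapsto-a$ and $a\mapsto a+\frac12$. These maps preserve the order of $a$. As $k\ge3$, they generate a group of order $4$ acting freely on the elements of order $2^k$. In the induction above we may thus first move $a_2$ into a fixed set of $2^{k-3}$ representatives, and then use only odd $p$. So $M_+$ and $M_-$ are each generated by $\varphi(m)/4$ elements. Their ranks add up to $\varphi(m)/2$, so both are free. ∎

Let $\eta(a)\in\mathbb Z/2$ be $1$ if $\langle a\rangle<\frac12$, and $0$ otherwise. Let $a'$ be the odd-order component of $a$, and put $\eta'(a)=\eta(a')$. Counting the numbers $(x+j)/p$ in $(0,\frac12)$, for $0\le x<1$ and $0\le j<p$, gives
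$$\eta(D_p(a))=\eta'(D_p(a))=\delta_p\qquad(p\text{ odd}).\tag{1}$$

Define a homomorphism $\gamma:\mathbb Z[A_m]\to\mathbb R_{>0}$ by $\gamma[0]=1$ and $\gamma[a]=\Gamma(\langle a\rangle)/\sqrt{2\pi}$ for $a\neq0$. The reflection and multiplication formulas say
$$\gamma([a]+[-a])=|2\sin\pi a|^{-1}\quad(a\ne0),\qquad \gamma(D_p(a))=p^{1/2-\langle pa\rangle}.\tag{2}$$
We will use them through the identity
$$\gamma(f)^2=\gamma(f+\bar f)\,\gamma(f-\bar f).\tag{3}$$
For $f$ of even degree put $\Gamma(f)=i^{-\deg f/2}\gamma(f)$. The group $\mathcal J_m$ is the image of $\Gamma(\mathcal H_m^0)$ in $\mathbb C^\times/K^\times$.

For $d\mid m$, each of $\mathcal K_d,\mathcal R_d,\mathcal S_d,\mathcal J_d$ maps to the corresponding group of level $m$.

## 3. Periods

Each of our curves $C$ has a finite abelian group $\Delta$ of automorphisms, defined over $K$. The space $H^1_{\rm dR}(C/\mathbb Q)$ has a basis $(\omega_\alpha)_{\alpha\in I}$ of eigenvectors for distinct characters $\alpha$ of $\Delta$. In particular, the Jacobian has complex multiplication.

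Put $s(\alpha)=1$ if $\omega_\alpha$ is holomorphic, and $s(\alpha)=-1$ otherwise. Let $\Omega_\alpha$ be a non-zero period of $\omega_\alpha$. Below, $\mathrm B$ is the beta function, evaluated at representatives in $(0,1)$.

**The curve $y^2=x^m+c$.** Here $\Delta=\mu_m$, $I=I_m=\{a\in A_m:2a\ne0\}$, and $\omega_{j/m}=x^{j-1}dx/y$. This form is holomorphic exactly when $j<m/2$, so
$$s(a)=2\beta(2a)-4\beta(a)=2\beta(a+\tfrac12)-2\beta(a).\tag{4}$$
Let $x_0^m=-c$. The cycle lying over the path from $x_0$ through $0$ to $\zeta_mx_0$ gives the period $2(\zeta_m^j-1)\int_0^{x_0}\omega_{j/m}$. Hence
$$\Omega_a\sim(-c)^ac^{-1/2}\,\mathrm B(a,\tfrac12).\tag{5}$$
For $d\in\mathbb Q^\times$, the symbol $d^{j/m}$ means $(d^{1/m})^j$. Modulo $K^\times$ it depends only on $d$ and on $j/m\in A_m$.

**The curve $x^m+y^m=1$.** Here $\Delta=\mu_m^2$, $I=\{(a,b)\in A_m^2:a,b,a+b\ne0\}$, and $\omega_{j/m,l/m}=x^{j-1}y^{l-m}dx$. By [Ro],
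$$s(a,b)=-2\big(\beta(a)+\beta(b)-\beta(a+b)\big),\qquad\Omega_{a,b}\sim \mathrm B(a,b).\tag{6}$$

In either case let
$$R=\Big\{f\in\mathbb Z[I]:\sum_\alpha f_\alpha s(t\alpha)=0\text{ for all }t\in G\Big\}.$$
For $f\in R$ the sum $\sum f_\alpha=2n$ is even. Put $\xi(f)=(2\pi i)^{-n}\prod\Omega_\alpha^{f_\alpha}$.

**Proposition 3.1.** *Let $J$ be the Jacobian of $C$. For $f\in R$ we have $\xi(f)\in\mathcal K_m$, and $\xi(\sigma_tf)\sim\xi(f)^t$ for all integers $t$ prime to $w$. Moreover $\mathbb Q(\varepsilon_J)=K(\xi(f):f\in R)$.*

*Proof.* Let $V=H^1(C(\mathbb C),\mathbb Q)$, and let $W_n$ be the space of Hodge classes in $V^{\otimes2n}(n)$. We use two known facts.

1. Hodge classes on abelian varieties are absolutely Hodge [De, 2.9, 2.11]. Consequently $W_n$ is stable under $G_{\mathbb Q}$ in $\ell$-adic cohomology. Also, the comparison isomorphism gives an injection $W_n\otimes\overline{\mathbb Q}\to H^1_{\rm dR}(C/\mathbb Q)^{\otimes2n}\otimes\overline{\mathbb Q}$ that carries $\sigma\otimes\sigma$ to $1\otimes\sigma$.
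2. The field $\mathbb Q(\varepsilon_J)$ is the field of definition of all Tate classes on powers of $J$ [CLV, §2.4]. In the CM case these are spanned by Hodge classes [Po]. So $\mathbb Q(\varepsilon_J)$ is the field cut out by the $W_n$.

This field contains $K$, because an element of $\Delta$ multiplies a $\mathbb Q$-rational holomorphic form by $\zeta_m$.

The $\alpha$-eigenline is defined over $K$ in Betti cohomology, so $\mathbf v_\alpha=\omega_\alpha/\Omega_\alpha$ lies in $V\otimes K$. The space $W_n\otimes K$ is the largest subspace of $V^{\otimes 2n}(n)\otimes K$ that has type $(0,0)$ and is stable under all $1\otimes\sigma_t$. It is also stable under $\Delta^{2n}$. It is therefore spanned by the tensors
$$\mathbf v=(2\pi i)^n\mathbf v_{\alpha_1}\otimes\dots\otimes\mathbf v_{\alpha_{2n}}\quad\text{with}\quad f=\sum_j[\alpha_j]\in R .$$
Such $f$ generate $R$, since $\sum_{\alpha\in I}[\alpha]\in R$.

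Now $\xi(f)\mathbf v=\bigotimes\omega_{\alpha_j}$ is a $\mathbb Q$-rational de Rham class. So $\xi=\xi(f)$ is algebraic, and
$$(\sigma\otimes\sigma)\mathbf v=(\xi/\sigma\xi)\,\mathbf v\qquad(\sigma\in G_{\mathbb Q}).$$
The left side lies in $W_n\otimes K$, so $\xi\in\mathcal K_m$. The group $G_K$ acts on $\mathbf v$ by the character $\sigma\mapsto\xi/\sigma\xi\in\mu_w$, which gives the formula for $\mathbb Q(\varepsilon_J)$. Applying $1\otimes\sigma_t$ shows that the character attached to $\sigma_tf$ is the $t$-th power of this one. ∎

**Corollary 3.2.** *We have $\mathcal J_m\subset\mathcal K_m$, and $\Gamma(\sigma_tf)\sim\Gamma(f)^t$ for $f\in\mathcal H_m^0$ and $t$ prime to $w$. The connected monodromy field of the Fermat curve is $K(\mathcal J_m)$, and it is unramified outside $m$.*

*Proof.* Define $\partial(a,b)=[a]+[b]-[a+b]$. By (6), $R=\partial^{-1}\mathcal H_m$ and $\xi(f)\sim\Gamma(\partial f)$.

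Modulo the image of $\partial$ we have $[j/m]\equiv j[1/m]$ for $0<j<m$. Then $m[1/m]\equiv\partial(2/m,-1/m)\equiv0$. So the image consists of all $f$ with $f_0=0$ and $\Sigma f=0$, and hence $\xi(R)=\mathcal J_m$.

Finally, $\mathbb Q(\varepsilon_J)\subset\mathbb Q(J[\ell^\infty])$ for every $\ell$, and the curve has good reduction outside $m$. ∎

## 4. Explicit monomials

A *half-system* modulo $p$ is a set of representatives of $\mathbb F_p^\times/\pm1$. Write $[P]$ for the formal sum of the elements of a set $P$. Any two half-systems satisfy
$$[P]-[P']=(1-\sigma_{-1})[P\setminus P'].\tag{7}$$
For odd primes $p,q$ we take $P=\{1,\dots,\frac{p-1}2\}\subset\mathbb F_p$ and $Q=\{1,\dots,\frac{q-1}2\}\subset\mathbb F_q$.

**Lemma 4.1.** *The group $\mathcal J_m$ contains $\mathcal S_m$ and $\mathcal B_m$.*

*Proof.* By (2), $\Gamma([\frac1m]+[-\frac1m])=\zeta_{2m}/(\zeta_m-1)$ and $\Gamma(D_p(\frac1m)-D_p(0))=p^{1-p/m}$. So $\mathcal S_m\subset\mathcal J_m$.

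*The elements $\sqrt{u_{pq}}$.* We may take $m=pq$. Write $(x,y)$ for the element $n/pq$ with $n\equiv x \pmod p$ and $n\equiv y\pmod q$. Then
$$f:=\sum_{n\in N_{pq}}\Big[\frac n{pq}\Big]=\sum_{P\times Q}[x,y]+\sum_{x\in P\setminus qP}[x,0]+\sum_{y\in Q\setminus pQ}[0,y].$$
We have $D_q(x,0)=\sum_{y\in\mathbb F_q}[x,y]-[qx,0]$, and similarly for $D_p$. By (7),
$$f-\bar f=\sum_{x\in P}D_q(x,0)-\sum_{y\in Q}D_p(0,-y);$$
the terms in $P\times(-Q)$ cancel. So $f\in\mathcal H_m=\mathcal H_m^0$.

Now $\gamma(D_q(x,0))=q^{1/2-x/p}$ and $\sum_{x\in P}(\frac12-\frac xp)=|P|^2/2p$. Hence (2) and (3) give
$$\Gamma(f)^{2pq}=q^{q|P|^2/2}\,p^{p|Q|^2/2}\,\Pi^{-pq},\qquad \Pi=\prod_{n\in N_{pq}}2i\sin\frac{\pi n}{pq}\in K.$$
If $\delta_p=0$, the first factor is a rational square. If $\delta_p=1$, it is $q^{\delta_q}\sqrt q$ times a rational square. The second factor is symmetric. When $\delta_p=\delta_q=1$, the number $pq=p^*q^*$ is a square in $K$. In all cases $u_{pq}\in K$ and $\Gamma(f)^{2pq}\in u_{pq}K^{\times2}$. Thus $\sqrt{u_{pq}}\sim\Gamma(f)^{pq}$.

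*The elements $\sqrt{v_q}$.* We may take $m=4q$. Put
$$f=\sum_{y\in Q}\Big[\frac14+\frac yq\Big]+\sum_{y\in Q\setminus2Q}\Big[\frac{2y}q\Big]+\delta_q\Big[\frac14\Big]+\epsilon\Big[\frac12\Big],$$
where $\epsilon\in\{0,1\}$ makes the degree even. The set $Q\setminus2Q$ consists of the odd members of $Q$. Expanding and using (7),
$$f-\bar f=D_q\Big(\frac14\Big)-\sum_{y\in Q}\Big(D_2\Big(\frac14-\frac yq\Big)+D_2\Big(-\frac{2y}q\Big)\Big).$$
So $f\in\mathcal H_m^0$. By (2),
$$\gamma(f-\bar f)=q^{\pm1/4}2^x\ \text{ with }x\in\tfrac{\delta_q}2+\tfrac1q\mathbb Z,\qquad \gamma(f+\bar f)=q^{1/4}v_q^{-1}2^{-\delta_q/2-\epsilon}.$$
Hence $\gamma(f)\sqrt{v_q}$ is a product of integral powers of $q^{1/4}$ and $2^{1/(2q)}$. Both of these lie in $\mathcal S_{4q}$. ∎

For each prime $\ell$ choose $\tau_\ell\in G_{\mathbb Q}$ fixing all roots of unity of order prime to $\ell$. For odd $\ell$, require that it generate $\operatorname{Gal}(K_{\ell^n}/\mathbb Q)$ for all $n$. Require that $\tau_2$ invert the roots of unity of $2$-power order.

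**Lemma 4.2.** *Let $p\ne q$ be primes with $p$ odd, and let $\theta=\sqrt{u_{pq}}$.*

(a) *The commutator $[\tau_\ell,\tau_{\ell'}]$ sends $\theta$ to $-\theta$ if $\{\ell,\ell'\}=\{p,q\}$, and fixes $\theta$ otherwise.*

(b) *We have $\tau_p^{p-1}\theta=\big(\frac{q^*}p\big)\theta$. If $\ell=2$ or $\ell\notin\{p,q\}$, then $\tau_\ell\theta=\pm\theta$.*

*Proof.* Let $K_0=K_{pq}$ if $q$ is odd, and $K_0=K_{4p}$ if $q=2$. Then $\sigma\theta/\theta\in K_0$ for all $\sigma\in G_{\mathbb Q}$. This is clear for $q=2$, and follows from Lemma 4.1 and Corollary 3.2 for odd $q$.

So $K_0(\theta)/\mathbb Q$ is Galois, and $\operatorname{Gal}(K_0(\theta)/K_0)$ is central. This subgroup contains the restriction of $\tau_\ell$ for $\ell\notin\{p,q\}$. Also $\tau_2$ fixes $u_{pq}$. It remains to compute $[\tau_p,\tau_q]\theta$ and $\tau_p^{p-1}\theta$.

For $q=2$, both follow from $\tau_p\theta=\pm i\theta$, $\tau_2\theta=\pm\theta$, $\tau_pi=i$ and $\tau_2i=-i$.

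Let $q$ be odd. Put $z=\zeta_{pq}^{(pq+1)/2}$ and $\psi(x,y)=z^n-z^{-n}$, where $n\equiv x\pmod p$ and $n\equiv y\pmod q$. Then $\psi(x,y)=\pm2i\sin(\pi n/pq)$, and
$$\psi(-x,-y)=-\psi(x,y),\qquad\prod_{y\in\mathbb F_q}\psi(x,y)=\psi(qx,0),\qquad\prod_{x\in\mathbb F_p}\psi(x,y)=\psi(0,py).$$
Since $p^{\delta_q/2}q^{\delta_p/2}=\pm\sqrt{p^*}^{\,\delta_q}\sqrt{q^*}^{\,\delta_p}$, we can write $u_{pq}=u_0u_1u_2$ with $u_0=\prod_{P\times Q}\psi(x,y)$. Here $u_1\in K_p$ is a unit outside $p$, and $u_2\in K_q$ is a unit outside $q$.

Let $\tau_p$ and $\tau_q$ act on $\mu_p$ and $\mu_q$ through the primitive roots $g$ and $h$. By Gauss's lemma, the sets $X=P\setminus gP$ and $Y=Q\setminus hQ$ have odd cardinality. Put
$$\Phi=\prod_{X\times Q}\psi(x,y),\qquad\Psi=\prod_{P\times Y}\psi(x,y).$$
Since $gP=(P\setminus X)\cup(-X)$,
$$\frac{\tau_pu_0}{u_0}=\prod_{X\times Q}\frac{\psi(-x,y)}{\psi(x,y)}=\pm\,\Phi^{-2}\prod_{x\in X}\frac{\psi(qx,0)}{\psi(x,0)}.$$
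Hence $\tau_p\theta=\kappa\Phi^{-1}\theta$, where $\kappa\in K_0$, and $\kappa^2$ is an element of $K_p$ that is a unit above $q$. The extension $K_p(\kappa)/K_p$ is then unramified above $q$, while $K_0/K_p$ is totally ramified there. So $\kappa\in K_p$.

Symmetrically, $\tau_q\theta=\kappa'\Psi^{-1}\theta$ with $\kappa'\in K_q$. As $\tau_q$ fixes $\kappa$ and $\tau_p$ fixes $\kappa'$,
$$\frac{\tau_p\tau_q\theta}{\tau_q\tau_p\theta}=\frac{\tau_q\Phi/\Phi}{\tau_p\Psi/\Psi}=\prod_{X\times Y}\frac{\psi(x,-y)}{\psi(-x,y)}=(-1)^{|X||Y|}=-1.$$

Let $\mathrm N$ be the norm from $K_0$ to $K_q$. Then $\tau_p^{p-1}\theta/\theta=\mathrm N\kappa/\mathrm N\Phi$, and this ratio is $\pm1$. The rational number $\mathrm N\kappa$ is positive, because $K_p$ is totally complex. By Gauss's lemma and quadratic reciprocity,
$$\mathrm N\Phi=\Big(\prod_{y\in Q}\frac{\psi(0,py)}{\psi(0,y)}\Big)^{|X|}=\Big(\frac pq\Big)=\Big(\frac{q^*}p\Big).$$
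This proves (b). ∎

## 5. Proofs of Theorems C and D

### 5.1. An upper bound for $\mathcal K_m/\mathcal R_m$

By Kummer theory, $\xi\mapsto\xi^w$ identifies $\mathcal K_m$ with $(K^\times/K^{\times w})^G=H^1(K,\mu_w)^G$. It identifies $\mathcal R_m$ with the image of $H^1(\mathbb Q,\mu_w)$. The inflation–restriction sequence gives
$$\mathcal K_m/\mathcal R_m\cong\ker\big(H^2(G,\mu_w)\to\operatorname{Br}(\mathbb Q)\big).\tag{8}$$
The central element $-1\in G$ acts on $\mu_w$ by inversion. So $H^2(G,\mu_w)$ is killed by $2$, and only the $2$-part of $\mu_w$ contributes. We claim that its dimension is at most $\binom{r+1}2$.

If $4\nmid m$, the coefficients are $\mathbb F_2$, and $G$ is a product of $r$ cyclic groups of even order. The claim follows from the Künneth formula.

Let $4\mid m$, and put $H=\operatorname{Gal}(K/K_{4m'})$. This group is cyclic of order $2^{k-2}$, and a generator acts on $\mu_{2^k}$ as the fifth power. The invariants are $\mu_4$. The norm is the power $(5^{2^{k-2}}-1)/4$, an odd multiple of $2^{k-2}$, so it maps onto $\mu_4$. The Herbrand quotient is $1$, so $H^j(H,\mu_{2^k})=0$ for $j>0$. Inflation is therefore an isomorphism
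$$H^2(G/H,\mu_4)\cong H^2(G,\mu_{2^k}).\tag{9}$$
Now $G/H=(\mathbb Z/4)^\times\times(\mathbb Z/m')^\times$, and $H^j((\mathbb Z/4)^\times,\mu_4)$ has order $2$ for every $j\ge0$. The Hochschild–Serre spectral sequence bounds the dimension by
$$\sum_{j=0}^2\dim H^j\big((\mathbb Z/m')^\times,\mathbb F_2\big)=1+(r-1)+\binom r2=\binom{r+1}2 .$$
This proves the claim.

For each ramified prime $p$, consider the cyclic algebra $(K_p/\mathbb Q,-1)$, using $\mathbb Q(i)$ in place of $K_p$ when $p=2$. It is defined by a cocycle of $G$ with values $\pm1$, so its class is in the image of the map in (8). It is non-split at $\infty$ and split at all primes other than $p$. Hence it is non-split at $p$. These $r$ classes are independent, so
$$\dim_{\mathbb F_2}\mathcal K_m/\mathcal R_m\le\binom{r+1}2-r=\binom r2 .$$

### 5.2. Independence of $\mathcal B_m$

If $4\mid m$, then (9) and the naturality of (8) show that $\mathcal K_{4m'}/\mathcal R_{4m'}\to\mathcal K_m/\mathcal R_m$ is injective. So we may assume $8\nmid m$. Suppose that
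$$\xi=\prod\sqrt{u_{pq}}^{\,e_{pq}}\prod\sqrt{v_q}^{\,e_q}\in\mathcal R_m,$$
where the product is over $\mathcal B_m$ and the exponents are $0$ or $1$. As $\xi^4\in K$, we have $\xi\sim\rho$ for some $\rho$ with $\rho^4\in\mathbb Q$.

Then $\xi^2\in\mathbb Q^{\rm ab}$, so $\prod q^{e_q/4}\in\mathbb Q^{\rm ab}$. The real fourth root of a squarefree integer greater than $1$ generates a non-normal field. Hence all $e_q$ vanish.

For odd $p,q$, the commutator $[\tau_p,\tau_q]$ fixes $K$. It also fixes $\rho$, since $\mathbb Q(i,\rho)/\mathbb Q(i)$ is abelian. By Lemma 4.2 it multiplies $\xi$ by $(-1)^{e_{pq}}$, so $e_{pq}=0$.

Together with §5.1, this shows that $\mathcal B_m$ is a basis of $\mathcal K_m/\mathcal R_m$.

### 5.3. The equality $\mathcal J_m\cap\mathcal R_m=\mathcal S_m$

By Lemma 2.1(b), (2) and (3), we have $\Gamma(f)^4\in\mathcal S_m$ for all $f\in\mathcal H_m^0$. So the odd part of $\mathcal J_m$ lies in $\mathcal S_m$. It remains to treat an element $\xi=\Gamma(f)\in\mathcal R_m$ of $2$-power order.

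*Case $m$ odd.* Here $\xi\sim\sqrt d$ with $d\in\mathbb Q^\times$. By Corollary 3.2, $\mathbb Q(\sqrt d)$ is unramified at the primes not dividing $m$. Its discriminant is thus a product of numbers $p^*$ with $p\mid m$. So $\sqrt d\in K$.

*Case $m=2m'$.* Write $f=f'+\sum n_aD_2(a)$, with $f'\in\mathbb Z[A_{m'}]$ and $a\in A_{m'}$. Then $f'\in\mathcal H_{m'}$, so $\deg f'$ is even, and hence $\sum n_a$ is even. By (2), $\Gamma(f)/\Gamma(f')$ lies in the subgroup of $\mathcal S_m$ generated by $i$ and $2^{2/m}$. Since $\mathcal R_m=\mathcal R_{m'}$, the odd case gives $\Gamma(f')\in\mathcal S_{m'}$.

*Case $4\mid m$.* Here $\xi\sim\rho$ with $\rho^{2^k}=d\in\mathbb Q^\times$. By Corollary 3.2, $2^k$ divides $\operatorname{ord}_\ell d$ for $\ell\nmid m$. The group $\mathcal S_m$ contains the $2^k$-th roots of $-1$, of $4$, and of each odd $p\mid m$. So it suffices to prove that $\operatorname{ord}_2d$ is even.

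Let $\nu$ be a $2$-adic valuation of $\overline{\mathbb Q}$ with $\nu(2)=2^{k-1}$, so that $\nu(K^\times)=\mathbb Z$. Congruences below are modulo $2\mathbb Z_{(2)}$. By (3),
$$\operatorname{ord}_2d=2\nu(\rho)\equiv\nu(\gamma(f+\bar f))+\nu(\gamma(f-\bar f)).$$
The integer $\nu(1-e(a))$ is odd exactly when $a$ has order $2^k$. Therefore
$$\nu(\gamma(f+\bar f))\equiv\sum_{a\text{ top},\ a'=0}f_a .$$
Write $f-\bar f=\sum n_{p,a}D_p(a)$. Taking degrees shows that $\sum_an_{2,a}$ is even. So
$$\nu(\gamma(f-\bar f))=\sum_an_{2,a}\big(2^{k-2}-2^{k-1}\langle2a\rangle\big)\equiv\sum_{a\text{ top}}n_{2,a}.$$

Define $h(a)=\eta(a)+\eta'(a)$ for top $a$, and $h(a)=0$ otherwise. This function has three properties.

* By (1), $h(D_p(a))=0$ for odd $p$.
* $h(D_2(a))=1$ exactly when $a$ is top.
* $h(a)+h(-a)=1$ exactly when $a$ is top and $a'=0$.

Applying $h$ to $f-\bar f=\sum n_{p,a}D_p(a)$ shows that the two sums above have the same parity. So $\operatorname{ord}_2d$ is even.

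This proves $\mathcal J_m\cap\mathcal R_m=\mathcal S_m$. With Lemma 4.1 and §5.2, it follows that $\mathcal S_m$ and $\mathcal B_m$ generate $\mathcal J_m$. Theorem D is proved. ∎

### 5.4. Proof of Theorem C

The description of $F_m$ follows from Corollary 3.2 and Theorem D. By Kummer theory, $[F_m:K]=2^{\binom r2}|\mathcal S_m|$.

The numbers $p^{p/m}$ generate a subgroup $\Lambda$ of $\mathbb R_{>0}/\mathbb Q_{>0}$ of order $\prod m/p$. A real radical lying in $\mathbb Q^{\rm ab}$ has rational square, since its conjugates are real and have equal absolute values.

For odd $m$, the group $\Lambda$ has odd order, so $\mathcal S_m\cong\Lambda$. For even $m$, the subgroup $\Lambda[2]$ has order $2^r$ and is represented by elements of $K_{2m}$. Since $[K_{2m}:K]=2$, we get $|\mathcal S_m|=2^{1-r}\prod m/p$. Finally $\binom r2+1-r=\binom{r-1}2$. ∎

## 6. Proofs of Theorems A and B

Write $R_m$ and $\xi_c$ for the objects of §3 attached to $y^2=x^m+c$. If $d\mid m$, then $R_d=R_m\cap\mathbb Z[I_d]$, and by (5) the maps $\xi_c$ at the two levels agree modulo $K^\times$. We set $R_2=0$. By Proposition 3.1, we must compute $\xi_c(R_m)$.

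### 6.1. Odd $m$

Let $f\in\mathbb Z[I_m]$ and $b(t)=\beta(\sigma_tf)$. By (4), $f\in R_m$ if and only if $b(2t)=2b(t)$ for all $t$. Since $2$ has finite order in $G$, this means $b=0$. So $\mathcal H_m=R_m\oplus\mathbb Z[0]$, and $\Sigma f=0$ on $R_m$.

Use $\mathrm B(a,\frac12)=2^{2a-1}\mathrm B(a,a)$, and Corollary 3.2 with $t=m+2$. This gives
$$\xi_c(f)\sim(-4c)^{\Sigma f}\,\Gamma(2f-\sigma_2f)\sim\Gamma(f)^{-m}.$$
Thus $\xi_c(R_m)$ is the group of $m$-th powers in $\mathcal J_m$. By Theorem D it is generated by the $\sqrt{u_{pq}}$.

### 6.2. Reductions for even $m$

Put $T[a]=[a+\frac12]$. By (4), an element $f\in\mathbb Z[I_m]$ lies in $R_m$ if and only if $f-Tf\in\mathcal H_m$. By (5),
$$\xi_c(f)\sim(-c)^{\Sigma f}\,i^{\deg f/2}\,\gamma(f-Tf).\tag{10}$$
In particular, for $a\in I_m$,
$$[a]+[a+\tfrac12]\in R_m,\qquad\xi_c([a]+[a+\tfrac12])\sim c^{2a+1/2}.\tag{11}$$

Suppose $4\mid m$. The unit $1+m/2$ fixes $A_{m/2}$ and sends each top $a$ to $a+\frac12$. Since $s(a+\frac12)=-s(a)$, we get
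$$R_m=R_{m/2}\oplus R^{\rm top},\tag{12}$$
where $R^{\rm top}$ consists of the elements of $R_m$ with top support. These have even degree. So $\Sigma f\in A_{m/2}$ for all $f\in R_m$, and (10) becomes $\xi_1(f)\sim\gamma(f-Tf)$.

For every even $m$, then, $\Sigma f$ lies in the subgroup generated by $\frac2m$ and $\frac12$. Also $\xi_c(f)\sim c^{\Sigma f}\xi_1(f)$. If $m\ge6$, then (11) with $a=\frac1m$ and $a=\frac2m$ shows that $\xi_c(R_m)$ contains $c^{2/m}$ and $c^{1/2}$. Hence
$$\xi_c(R_m)=\xi_1(R_m)\cdot\langle c^{2/m},c^{1/2}\rangle .$$
For $m=4$, the group $R_4$ is generated by $[\frac14]+[\frac34]$, and $\xi_c$ is trivial by (11). So from now on we take $c=1$.

If $m=2m'$, then $R_m=R_{m'}+(1+T)\mathbb Z[I_m]$. By (11), the field is $L_{m'}=L_m$.

It remains to compute $\xi_1(R^{\rm top})$ when $4\mid m$. Let $f\in R^{\rm top}$ and $g=f-Tf\in\mathcal H_m^0$. The element $g-\bar g\in\mathcal D_m$ has image $2(f-\bar f)$ in $M$. By Lemma 2.1(c),
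$$f=\bar f\quad\text{in }M.\tag{13}$$
For top $a$ and odd $p$, formula (2) gives
$$\gamma\big((1-T)([a]+[-a])\big)=|\cot\pi a|,\qquad\gamma\big((1-T)D_p(a)\big)=p^{\pm1/2}.\tag{14}$$
These values lie in $K$, because $i\in K$.

### 6.3. The case $8\mid m$

By (13), $2f=f+\bar f$ in $M$. By Lemma 2.1(d), $f\in(1+\sigma_{-1})M$. So $f$ is an integral combination of elements $[a]+[-a]$, $[a]+[a+\frac12]$ and $D_p(a)$, with $a$ top and $p$ odd.

By (14), $\xi_1(f)\sim1$. By (12) and induction on $k$, we conclude that $\mathbb Q(\varepsilon_{J_m})=K\cdot\mathbb Q(\varepsilon_{J_{4m'}})$.

### 6.4. The case $m=4m'$

Let $\mathcal Y$ be the subgroup of $\mathcal K_m$ generated by the $\sqrt[4]{p^*}$ and the $\sqrt{u_{pq}}$, for odd primes $p,q$ dividing $m$. We show that $\xi_1(R_m)=\mathcal Y$. For top $a$ we have
$$\cot\pi a=i\,\frac{(e(a)+1)^2}{e(2a)-1}=-i\,\frac{(e(a)+1)^2}{1+e(2a')}.\tag{15}$$

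*The inclusion $\mathcal Y\subset\xi_1(R_m)$.* The $\sqrt{u_{pq}}$ come from $R_{m'}$. For odd $p\mid m$ put
$$f=\sum_{x\in P}\Big[\frac14+\frac xp\Big]+\delta_p\Big[\frac14\Big],\qquad g=f-Tf .$$
Then $f+T\bar f=D_p(\frac14)+\delta_p(1+T)[\frac14]$. Applying $1-T$ gives $g-\bar g=(1-T)D_p(\frac14)\in\mathcal D_m$, so $f\in R_m$. By (3), (14) and (15), modulo $K^{\times2}$,
$$\gamma(g)^2\equiv\sqrt p\;i^{(p-1)/2}\prod_{x\in P}\big(1+e(2x/p)\big).$$
The product is a $p$-th root of unity times $\prod_{x\in P}2\cos(2\pi x/p)=\pm1$, so it is a square in $K$. Hence $\xi_1(f)\sim\sqrt[4]{p^*}$.

*The inclusion $\xi_1(R_m)\subset\mathcal Y$.* By (12) and the case $2m'$, it suffices to treat $f\in R^{\rm top}$. Put $g=f-Tf$.

Let $Z\subset K^\times$ be generated by the squares and by the elements of $K_{m'}$ that are units above $2$. It contains $-1$, the $\sqrt{p^*}$ and the $u_{pq}$.

We claim that $i\notin Z$. Otherwise $2=(1+i)^2/i$ would equal $xy^2$, with $x\in K_{m'}$ a unit above $2$ and $y\in K$. Then $y^2\in K_{m'}$, so $y\in K_{m'}\cup iK_{m'}$. This would give $2$ even valuation at the primes of $K_{m'}$ above it, whereas $2$ is unramified in $K_{m'}$.

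By (13) we can write
$$f-\bar f=\sum n_{p,a}D_p(a)+(1+T)f_1,$$
with $p$ odd and all terms top. Then $g-\bar g=\sum n_{p,a}(1-T)D_p(a)$.

We have $p^{\pm1/2}\in i^{\delta_p}Z$. By (15), $|\cot\pi a|\in iZ$ if $a'\ne0$, while $|\cot\pi a|=1$ if $a'=0$. So (3) and (14) give
$$\gamma(g)^2\in i^nZ,\qquad n=\sum_{a'\ne0}f_a+\sum n_{p,a}\delta_p .$$
Apply $\eta'$ to the expression for $f-\bar f$. It kills $(1+T)f_1$, so (1) shows that $n$ is even. Thus $\gamma(g)^2\in Z$.

In particular, $\gamma(g)=\Gamma(g)$ has order at most $2$ in $\mathcal J_m$. The $2$-part of $\mathcal S_m$ is generated by $\zeta_8\sim\sqrt2$ and the $\sqrt[4]{p^*}$. By Theorem D,
$$\gamma(g)\sim\zeta_8^{\,j}\,y\prod_q\sqrt{v_q}^{\,e_q},\qquad y\in\mathcal Y,\quad j,e_q\in\{0,1\}.$$
Squaring gives $\prod q^{e_q/4}\in\mathbb Q^{\rm ab}$, so all $e_q$ vanish. Then $i^j\in Z$, so $j=0$. Hence $\xi_1(f)\in\mathcal Y$.

This proves the description of the fields in Theorem A.

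### 6.5. The degree and the Galois group

By Lemma 4.2(a), the commutator $z_{pq}$ fixes $K$, changes the sign of $\sqrt{u_{pq}}$, and fixes the other generators of $L_m$. So the $z_{pq}$ with $p<q$ form a basis of $\operatorname{Gal}(L_m/K)$. Thus $[L_m:K]=2^{\binom r2}$, which completes the proof of Theorem A. ∎

The subgroup $\operatorname{Gal}(L_m/K)$ is central, because each $K(\sqrt{u_{pq}})$ is Galois over $\mathbb Q$. The power relations of Theorem B follow from Lemma 4.2(b), since $\varphi(p^n)$ is an odd multiple of $p-1$.

If $8\nmid m$, the $\tau_p$ generate $\operatorname{Gal}(L_m/\mathbb Q)$. The group with the stated presentation has order at most $\varphi(m)2^{\binom r2}$. So the relations are defining relations.

If $8\mid m$, then $L_m$ is the compositum of $L_{4m'}$ and the real subfield of $K_{2^k}$, which is cyclic of degree $2^{k-2}$. By the degree formula these two fields are linearly disjoint. This gives the direct product.

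Finally, let $m$ be odd. The field $L_m$ is unramified outside $m$ by Corollary 3.2. Conversely, let $x\in K^\times$ be such that $K(\sqrt x)$ is Galois over $\mathbb Q$ and unramified outside $m$. Then $\sqrt x\in\mathcal K_m$. By Theorem D,
$$\sqrt x\sim\sqrt d\prod\sqrt{u_{pq}}^{\,e_{pq}}\qquad\text{for some }d\in\mathbb Q^\times .$$
The field $\mathbb Q(\sqrt d)$ is unramified at the primes not dividing $m$, so $\sqrt d\in K$, as in §5.3. Hence $\sqrt x\in L_m$. This proves Theorem B. ∎

## 7. Comparison with known cases

For $m=12,20,24,60$, Theorem A gives the degrees $8,16,16,128$ over $\mathbb Q$. These are the degrees computed in [GGL1, §3.5].

For $m=15$, put $s_n=2\sin(\pi n/15)$. Then $N_{3,5}=\{1,7,10,12\}$ and $u_{3,5}=\sqrt5\,s_1s_3s_5s_7$. The radicand found in [GGL1, §6.4] equals $-\sqrt5\,s_1s_2s_5s_6$ modulo squares of $K_{15}$. The two agree modulo squares, because $s_6=s_2s_3s_7$ and $is_2\in K_{15}$.
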